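\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\uvec}[1]{\bm{\hat{#1}}}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\bar{\bm s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Analytic Gravitational Waveforms through Transitional Precession}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbital plane of a spinning compact binary precesses about the total angular momentum, whose direction usually changes little during the inspiral. Analytic two-spin waveforms rely on this fact, and they fail when the spin and orbital angular momenta nearly cancel and the binary tumbles. We construct closed-form, frequency-domain waveforms that hold before, during and after this transitional precession, for two spins and arbitrary spin-induced quadrupole moments. We prove that they follow the orbit-averaged post-Newtonian dynamics with an orientation error of $\mathcal{O}(v^3)$ and an unfaithfulness of $\mathcal{O}(v^6)$, where $v$ is the orbital velocity. The bounds are uniform over all spins, all viewing angles, and all mass ratios bounded away from unity.
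\end{abstract}

\maketitle

Gravitational wave catalogs now hold hundreds of mergers, among them systems with unequal masses and rapidly spinning primaries. Future detectors will follow such binaries through many precession cycles. Measuring their spins calls for waveforms that are cheap to evaluate and reliable wherever a sampler may wander. Retrograde orbits are the hardest case. As the orbital angular momentum $\bm L$ is radiated away it can nearly cancel the spins $\bm S_1+\bm S_2$, and the total angular momentum $\bm J$ then swings through a large angle. This is \emph{transitional precession}~\cite{ACST}.

The analytic description of two-spin inspirals rests on the integrability of the orbit-averaged post-Newtonian (PN) precession equations~\cite{Racine,Kesden}. Chatziioannou {\it et al.}~\cite{CKCY,CKYC} added radiation reaction by multiple scale analysis (MSA) and obtained closed-form waveforms, which were later extended through merger~\cite{Pv3,XPHM}. The MSA has since been adapted to eccentric and equal-mass systems~\cite{Klein}, to neutron star quadrupoles~\cite{LaHaye}, and to higher PN orders~\cite{Morras}. Other solutions treat extreme mass ratios~\cite{Loutrel} or refine the conservative motion~\cite{CTB,Colin,HJ}.

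The MSA waveforms measure precession about a fixed $\uvec J$, and their accuracy is assessed by sampling. Reference~\cite{CKCY} traced its worst cases to spin-orbit anti-alignment, edge-on viewing and transitional precession, and left these open. Zhao {\it et al.}~\cite{Zhao} estimated the small tilts of $\bm J$ at nutational resonances and related them to transitional precession. To our knowledge, two-spin waveforms that follow a large tilt still require numerical integration~\cite{SUA,XODE,Colleoni}.

In this Letter we give a closed-form waveform that covers all three cases, together with a proof of its accuracy. It has three ingredients. A Lie transformation~\cite{Hori} removes the motion of the lighter body's spin without ever dividing by $J$. The remaining problem is a two-level system, which a change of variable~\cite{Olver} maps to the one solved by Zener~\cite{Zener}. The signal is then Fourier transformed one precession harmonic at a time~\cite{Lundgren,KCY}. Each tool is classical. What is new is a reduction that stays uniform as $J$ and the mass ratio go to zero, and the waveform and error bound that follow from it.

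We use geometric units with $m_1+m_2=1$, and write $q=m_2/m_1$, $\eta=m_1m_2$, $\delta=m_1-m_2$, $L=\eta/v$ and $\bm s_i=\bm S_i/m_i$. The rotation $R$ takes the minimally rotating co-precessing frame~\cite{Boyle}, in which $\uvec L=\uvec z$, to an inertial frame. For a vector $\bm A$ in the former, $\bm A_\perp$ is its part normal to $\uvec z$, $A_+=A_x+iA_y$, and $[\bm A]$ is the matrix of $\bm A\times$. We set $x_i=s_{iz}$ and $z_i=s_{i+}$. With a prime denoting $d/d\tau=v^{-5}d/dt$, the 2PN equations~\cite{Racine,LaHaye} read
\begin{align}
\bm s_i'&=\left(w_i\uvec z-\tfrac32v\lambda_j\bm s_{j\perp}\right)\times\bm s_i,\nonumber\\
R'&=R\,[vc_1\bm s_{1\perp}+vc_2\bm s_{2\perp}],\qquad v'=\epsilon v^4/g(v),\label{eom}
\end{align}
where $j\ne i$, $\epsilon=32\eta/5$, and
\begin{gather}
\lambda_i=1-v(\kappa_ix_i+x_j),\qquad c_i=(m_i+3\lambda_i)/2,\nonumber\\
w_i=c_i(m_j+vx_i)+vm_jx_j/2 .
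\end{gather}
The quadrupole constants $\kappa_i$ equal one for black holes. The function $g=1+\ord{v^2}$ is the usual PN polynomial~\cite{CKYC}, with logarithms from order $v^6$, and we hold its spin couplings constant.

We fix $q_0<1$, $K>1$, and bounds on the $\kappa_i$ and on the coefficients of $g$. We consider all $0<q\le q_0$ and $|\bm s_i|\le m_i$ in the band $v_0\le v\le Kv_0$, with $v_0$ small. Every $\mathcal O$ symbol is uniform over this set. It includes $q\sim v_0$, where transitional precession occurs in band.

The first task is to average over the azimuth of $\bm s_2$. A triple $A=(\bm A_0,\bm A_1,\bm A_2)$ of vectors polynomial in the spins defines a derivation through $AR=R[\bm A_0]$ and $A\bm s_i=\bm A_i\times\bm s_i$. The commutator of two triples has components
\be
[A,B]_k=A\bm B_k-B\bm A_k\pm\bm A_k\times\bm B_k,\label{bracket}
\ee
with the upper sign for $k=0$ only. Equation~(\ref{eom}) says that $d/d\tau$ is $\cD=\cD^{(0)}+v\cD^{(1)}+v^2\cD^{(2)}+v'\partial_v$. Here $\cD^{(0)}$ turns $\bm s_i$ about $\uvec z$ at the rate $\omega_i=m_j(m_i+3)/2$, and $\omega\equiv\omega_2-\omega_1=3\delta/2$.

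We assign to a monomial containing $z_2^k(z_2^*)^{k'}$ the harmonic number $n=k-k'$, reduced by one if it appears in $A_{2+}$. By axial symmetry, $[\cD^{(0)},\cdot\,]$ multiplies it by
\be
i(n\omega+\omega_1)\ \text{ in }A_{0+},\qquad in\omega\ \text{ elsewhere}.\label{div}
\ee
We now build $W=\sum_{k\ge1}v^kW^{(k)}$ recursively. At step $k$ we use the known terms of $W$ to compute the coefficient of $v^k$ in
\be
\bar\cD=\cD+[W,\cD]+\tfrac12[W,[W,\cD]]+\dots
\ee
Its monomials with $n\neq0$, divided by the factors~(\ref{div}), form $W^{(k)}$. Only $n=0$ then survives at that order. We stop at $k=5$ for the frame component and at $k=7$ for the spins. The first step gives $W^{(1)}=\uvec z\times(-\bm s_2/m_1,\ \bm s_2/\delta,\ -\bm s_1/\delta)$.

The physical variables are obtained by applying $e^W$ to dressed variables $\sd_i$ and $\bar R$. We denote the components of $\sd_i$ by $X_i$ and $Z_i$. Then $R=\bar R\,e^{[\bm\rho]}+\ord{v^3}$, with $\bm\rho=\bm W_0+\frac12W\bm W_0$ taken to second order:
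\begin{align}
\rho_+&=-\frac{iv}{m_1}\left[Z_2+v\left(\frac{X_1}{\delta}-\frac{X_2}{m_1}\right)Z_2-\frac{vX_2Z_1}{2\delta}\right],\nonumber\\
\rho_z&=\frac{(m_1+3)v^2}{3m_1\delta}\im(Z_1^*Z_2).\label{rho}
\end{align}
The averaged equations are invariant under separate rotations of the two spins, so they have the form
\begin{align}
\sd_i'&=(\bar w_i\uvec z+d_i\uvec z\times\sd_i)\times\sd_i,\nonumber\\
\bar R'&=\bar R\,[vc\,\sd_{1\perp}+d_0\uvec z\times\sd_1+\gamma\uvec z].\label{avg}
\end{align}
Their coefficients are real polynomials in $v$, $X_i$ and $|Z_i|^2=s_i^2-X_i^2$. Two steps of the recursion give
\begin{align}
\bar w_{1,2}&=w_{1,2}\mp\frac{3v^2}{4\delta}\left(2X_1X_2+|Z_{2,1}|^2\right)+\ord{v^3},\nonumber\\
c&=c_1-\frac{vX_2}{4}\left(\frac{m_2+3}{\delta}+\frac{3}{m_1}\right)+\ord{v^2},\nonumber\\
\gamma&=\frac{(m_2+3)v^2}{4m_1}|Z_2|^2+\ord{v^3},
\end{align}
with $w_i$ and $c_1$ evaluated at $x_i=X_i$. The remaining steps are polynomial algebra, and we do not list their output. We show below that the $d_k$ are divisible by $\epsilon v^4$.

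The tilts are encoded in $Y_i=X_i+i|Z_i|$, which obeys $Y_i'=id_iY_i\im Y_i$. Dividing by $v'$ gives an equation regular at $v=0$, whose solution we replace by its Taylor polynomial of degree four. The azimuths of the $Z_i$ are the elementary integrals
\be
\phi_i=\int\frac{\bar w_i\,g}{\epsilon v^4}\,dv,
\ee
with $\bar w_i$ kept through $v^5$ and $g$ kept whole. The integration constants follow by applying $e^{-W}$, through $v^4$, to the spins at a reference frequency in the band.

The frame $Q=\bar R\,R_z(\phi_1)$ follows the azimuth of the primary spin. Without $d_0$, it obeys
\begin{gather}
Q'=Q\,[c\im G\,\uvec x+c\re G\,\uvec z],\label{two}\\
G=(\bar w_1+\gamma)/c+iv\im Y_1=m_2+vY_1(0)+\ord{\eta v}.\nonumber
\end{gather}
We expand $G=\sum G_kv^k$ through $v^5$. Let $v_c$ be its root of smallest modulus (infinite if $G$ is constant), and write $G=m_2(1-v/v_c)H(v)$. The axis of rotation in Eq.~(\ref{two}) has polar angle $\theta=\arg G$, and the angle turned about it is
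\be
\phi=\int p(v)\left|1-\frac{v}{v_c}\right|dv,\qquad p=\frac{m_2\,c\,g\,|H|}{\epsilon v^4}.\label{phi}
\ee
We expand $|H|$ through $v^5$, but not $|1-v/v_c|$, which is the square root of a quadratic. The integral is then elementary, apart from dilogarithms produced by the logarithms in $g$. For $\bm s_2=0$ one has simply $c=c_1$, $H=1$, $v_c=-m_2/Y_1$ and $J=m_1|G|/v$. Thus $v_c$ is the complex velocity at which $J$ vanishes.

We call a binary \emph{transitional} if
\be
v_c=v_*(1+ib),\quad v_0/2\le v_*\le2Kv_0,\quad |b|\le1/3 .
\ee
For all other binaries we take
\be
Q=R_z(\phi)R_y(-\theta).\label{Qad}
\ee
For a transitional binary we continue $\phi$ analytically from $v_*$ to $v_c$ along a straight line. We choose its real integration constant so that $\phi(v_c)=i\pi\nu$ is imaginary, set $a=2\sqrt\nu$, and define $\zeta(v)$ by the monotonic relation
\be
\phi=\tfrac12\zeta r+\tfrac12a^2\sinh^{-1}(\zeta/a),\qquad r=\sqrt{\zeta^2+a^2}.\label{langer}
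\ee
The comparison problem $dU/d\zeta=U[a\uvec x-\zeta\uvec z]$ turns through the same angle $\phi$, about an axis with polar angle $\theta_U=\arg(ia-\zeta)$. We represent $R_n(\alpha)$ by $e^{-i\alpha\uvec n\cdot\bm\sigma/2}$. The recurrences of the parabolic cylinder functions $D_\mu$ then give the solution~\cite{Zener}
\begin{gather}
U=\begin{pmatrix}U_1&U_2\\-U_2^*&U_1^*\end{pmatrix},\qquad
U_1=e^{-\pi\nu/4}D_{i\nu}(e^{3\pi i/4}\zeta),\nonumber\\
U_2=\sqrt\nu\,e^{-\pi(\nu+i)/4}D_{i\nu-1}(e^{3\pi i/4}\zeta),
\end{gather}
and we take
\be
Q=U(\zeta)\,R_y(\theta_U-\theta).\label{Qtr}
\ee
At exact anti-alignment $\theta$ and $\theta_U$ both jump by $\pi$, but their difference stays smooth. In either case the analytic frame is
\be
R_{\rm an}=R_0\,Q\,R_z(-\phi_1)\,e^{[\bm\rho]},\label{Ran}
\ee
with the constant $R_0$ fixed at the reference frequency. The solution shows why higher orders in the MSA cannot describe the transition. The adiabatic parameter there is $d\theta_U/d\phi=a/r^3$, and its peak value $1/a^2$ is unbounded however small $v$ is.

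We next turn to the signal $h=h_+-ih_\times$ seen in the direction $\uvec N$,
\be
h=\chi\sum_{l,m,m'}h^{lm}e^{-im\Phi}D^l_{m'm}(R)\,{}_{-2}Y_{lm'}(\uvec N).\label{h}
\ee
Here $\chi(v/v_0)$ is a fixed smooth taper supported inside the band, and the $D^l$ are Wigner matrices. The sum covers finitely many modes with $m\ne0$, led by $(2,\pm2)$. The amplitudes $h^{lm}$ and the frequency $\dot\Phi=v^3+\dots$ are PN series in $v$~\cite{Blanchet}.

To separate the fast phase in $U$, let $\hat\phi$, $\hat\theta$ and $\hat\mu$ be the functions $\phi(\zeta)$, $\theta_U$ and $a/r^3$ with $a$ replaced by $(a^2+e^{-r^2})^{1/2}$. This replacement smooths them at $r=0$. We define a slowly varying rotation $M$ by
\be
U=M\,R_z(\hat\phi)R_x(\hat\mu)R_y(-\hat\theta).\label{M}
\ee
For nontransitional binaries we set $\hat\phi=\phi$. We insert Eq.~(\ref{Ran}) in Eq.~(\ref{h}) and expand to second order in $\bm\rho$. The result is a finite sum $\sum_n\mathcal A_ne^{-i\Psi_n}$, where $\Psi_n=m\Phi+k\hat\phi+j_1\phi_1+j_2\phi_2$ and $n$ labels the integers $(m,k,j_1,j_2)$. The frequency-domain waveform is
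\be
\tilde h_{\rm an}(f)=\sum_n\sqrt{\frac{2\pi}{|\ddot\Psi_n|}}\,\mathcal A_n\,e^{i(2\pi ft-\Psi_n-\frac\pi4{\rm sgn}\,m)},\label{spa}
\ee
with each term evaluated at the time $t_n$ at which $\dot\Psi_n=2\pi f$. No differential equation or quadrature remains. Only $v_c$, $\zeta$ and $t_n$ are defined implicitly, each by a scalar equation.

Our main result is that, for all sufficiently small $v_0$,
\be
\|R-R_{\rm an}\|\le Cv_0^3,\qquad 1-F\le Cv_0^6,\label{main}
\ee
where the first bound holds throughout the band and $C$ does not depend on $q\in(0,q_0]$, the spins or $\uvec N$. The faithfulness $F$ is the normalized overlap of $\tilde h_{\rm an}$ with the exact transform of Eq.~(\ref{h}), with no maximization. Any noise weight is allowed whose values at the frequencies swept by the signal are within a fixed factor of its maximum.

The proof treats in turn the recursion, the averaging, the two-level problem and the Fourier transform. We use two facts repeatedly. First, $|\bm s_2|\le2\eta$. Second, two rotations that agree initially differ by at most the integral of the difference of their angular velocities. The band lasts $\Delta\tau=\ord{\eta^{-1}v^{-3}}$, so an angular velocity error of $\ord{\eta v^6}$ costs $\ord{v^3}$. We call such an error negligible.

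We begin with three properties of the recursion, regarding $\epsilon$ as independent of the masses.

(i) In the $n\ne0$ part of $\cD$, the components $\bm A_0$ and $\bm A_1$ vanish at $\bm s_2=0$. By Eq.~(\ref{bracket}) this persists under commutation with any triple. Hence every correction to $\bm s_1$, to $R$, or to their equations of motion is $\ord\eta$. In particular $G_k=\ord\eta$ for $k\ge2$.

(ii) At $\epsilon=0$ the components $A_{k+}$ and $A_{kz}$ of $\cD$ are polynomials in $x_i,z_i,z_i^*$ with real coefficients. The commutator of an imaginary triple with a real one is real. By induction $W$ is imaginary and $\bar\cD$ is real, so $d_k=0$. Since $\epsilon$ first enters at order $v^4$, the $d_k$ are divisible by $\epsilon v^4$.

(iii) The coefficients of $W$ are bounded for $0\le q\le q_0$. The only danger is the divisor $n\omega+\omega_1$, which vanishes at the nutational resonances~\cite{Zhao} for $n\le-1$. Such monomials of $A_{0+}$ are at least cubic in the spins. Each power of $v$ brings one power of spin, except for the three powers that come with each $\epsilon$. Through order five the terms containing $\epsilon$ are therefore at most quadratic, and we may set $\epsilon=0$.

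In that case $v\bm J=\bar R\,\bm j$ is conserved, with $\bm j=\eta\uvec z+\ord v$. Suppose the recursion has reached order $k$ at a nonresonant mass ratio. Then $\bm j$ has no $n\ne0$ harmonics through that order, because the lowest one would have to be annihilated by $\cD^{(0)}$. Now $W^{(k)}$ enters the coefficient of $v^k$ in $\bm j$ only as $\eta\bm W^{(k)}_0\times\uvec z$. So $\eta W_{0+}^{(k)}$ is a polynomial in the lower-order coefficients, and by induction it has no pole for $\eta>0$. Near $\eta=0$ the divisor is close to $n\omega\ne0$. This proves (iii).

To estimate the averaging error we continue the spin components of $W$ to order 11, allowing powers of $\ln v$ in the coefficients. These terms are used only in the proof. By Taylor's theorem and (i), the exact dressed variables satisfy Eq.~(\ref{avg}) with extra angular velocities $\ord{\eta v^{11}}$ for $\sd_1$, $\ord{v^{11}}$ for $\sd_2$, and $\ord{\eta v^6}$ for $\bar R$. We label by ``av'' the solution of Eq.~(\ref{avg}) with the same initial data.

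The phases grow as $1/\eta$, so we need the error in $X=(X_1,X_2)$ to carry a factor of $\eta$. It is supplied by the two exact invariants of Eq.~(\ref{eom}) at $\epsilon=0$,
\begin{align}
I_1&=x_1+x_2-\tfrac v2(\kappa_1x_1^2+2x_1x_2+\kappa_2x_2^2),\nonumber\\
I_2&=m_1x_1+m_2x_2+v\,\bm s_1\cdot\bm s_2 .
\end{align}
The first generalizes the effective spin~\cite{LaHaye,Colin}, and the second is equivalent to $J^2$. The argument used for $\bm j$ shows that $I=\mathcal I(X|_{\epsilon=0})+\ord{|\bm s_2|v^{12}}$ for a polynomial map $\mathcal I$. This map is invertible for small $v$, being linear with determinant $-\delta$ at $v=0$. Define
\be
\tilde X=X-X|_{\epsilon=0}+\mathcal I^{-1}(I)=X+\ord{\eta v^{12}}.
\ee
The defect $\tilde X_i'+d_i|Z_i|^2$ is $\ord{v^{11}}$, together with its derivatives in $\epsilon$ and in the spins. It vanishes identically at $\epsilon=0$, and also at $\bm s_2=0$. It is therefore $\ord{\epsilon|\bm s_2|v^{11}}=\ord{\eta^2v^{11}}$. Since $d_i=\ord{\eta v^4}$, Gronwall's inequality gives
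\be
X-X_{\rm av}=\ord{\eta v^8}.\label{dX}
\ee

Let $\bm\Omega$ be the angular velocity of $\sd_1$, and solve $V'=[\bm\Omega]V-V[\bm\Omega_{\rm av}]$ with $V=1$ initially. Then $\sd_1=V\sd_{1,\rm av}$. Equation~(\ref{dX}) gives $|\bm\Omega-\bm\Omega_{\rm av}|=\ord{\eta v^9+\eta v^4\|V-1\|}$, so $V-1=\ord{v^6}$. The same argument gives $\sd_2-\sd_{2,\rm av}=\ord{v^6}$. Up to negligible terms, the body angular velocities of $\bar RV$ and $\bar R_{\rm av}$ differ by $V^{-1}\bm\Sigma-\bm\Sigma_{\rm av}$, where
\be
\bm\Sigma=vc\,\sd_1+(\bar w_1+\gamma-vcX_1)\uvec z+(d_0+d_1)\uvec z\times\sd_1 .
\ee
The rotation $V^{-1}$ carries $\sd_1$ exactly into $\sd_{1,\rm av}$, and the last two terms have coefficients of $\ord\eta$. With Eq.~(\ref{dX}) the difference is negligible, and $\bar R=\bar R_{\rm av}+\ord{v^3}$.

It remains to justify the truncations in Eqs.~(\ref{two}) and~(\ref{phi}). The term $d_0$ is removed by turning $Q$ about $\uvec z$ through $\tan^{-1}(d_0/vc)=\ord{v^3}$, which leaves a negligible remainder. Truncating $Y_i$ and the initial spins changes them by $\ord{\eta v^5}$. They enter the rates with a factor of $v$, so the effect is negligible. By (i), so is that of truncating $\bar w_1$ and $G$. The error in $\phi_2$ is $\ord{v^3/\eta}$, but it multiplies $|Z_2|=\ord\eta$.

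As for $H=1+\sum H_jv^j$, its coefficients are bounded if $|v_c|\ge1$, because it has no smaller root. If $|v_c|<1$, division gives
\be
H_j=-\frac{v_c}{m_2}\sum_{k>j}G_kv_c^{k-1-j}=\ord{|v_c|},\quad j\ge1.\label{H}
\ee
In both cases expanding $|H|$ changes $|G|$ by $\ord{\eta v^6}$.

We now solve Eq.~(\ref{two}). The frame $P=QR_y(\theta)$ obeys $P^{-1}dP=[\uvec z\,d\phi+\uvec y\,d\theta]$. For any function $\vartheta$, put $\mu=d\vartheta/d\phi$ and pass to the superadiabatic frame~\cite{Berry} $PR_x(-\mu)$. This obeys the same equation with $\theta-\vartheta$ in place of $\theta$, up to
\be
\ord{|d\mu|+|\mu\,d\vartheta|+|\mu\,d\theta|}.\label{drop}
\ee
All our polar angles have bounded variation. We may thus subtract $\vartheta$ from $\theta$ at a cost $\ord{v^3}$ whenever $\mu$ and its total variation are $\ord{v^3}$. For a nontransitional binary $|v-v_c|$ exceeds a fixed multiple of $v+|v_c|$, and $p\sim v^{-4}$. The choice $\vartheta=\theta$ gives $\mu=\ord{v^3}$ and $d\mu/dv=\ord{v^2}$, which proves Eq.~(\ref{Qad}).

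For a transitional binary, $G(v_c)=0$ implies $\eta=\ord v$. Comparing $G(v_*)=im_2bH(v_*)/(1+ib)$ with $\im G=v\im Y_1\ge0$ gives $b\ge0$ and $\im Y_1=\ord b$. Since $\im G_k=\ord{\eta\im Y_1}$ for $k\ge2$, Eq.~(\ref{H}) yields $\im H_j=\ord b$. With $y=v/v_*$ we have
\be
d\phi/dy=\Lambda\,\hat p(y)\sqrt{(y-1)^2+b^2},
\ee
where $\Lambda\sim v^{-3}$ is constant and $\hat p=y^{-4}+\ord v$ is holomorphic near the band.

Define the increasing holomorphic coordinate $u$ by $u^2/2=\int_1^y\hat p\,(y-1)\,dy$. We look for $\zeta=\Lambda^{1/2}\xi(u)$ and $a^2=\Lambda\alpha$ such that $d\phi=r\,d\zeta$, that is,
\be
(\xi^2+\alpha)\left(\frac{d\xi}{du}\right)^2=u^2+\frac{b^2u^2}{(y-1)^2}.\label{ift}
\ee
At $b=0$ this is solved by $\xi=u$ and $\alpha=0$. The linearized equation $2u\,d(u\,\delta\xi)/du+\delta\alpha=k(u)$ has the unique holomorphic solution
\be
\delta\alpha=k(0),\qquad\delta\xi=\frac1u\int_0^u\frac{k(s)-k(0)}{2s}\,ds.
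\ee
On a thin rectangle around the band and $u=0$, this bounds $\delta\xi$ and its derivative by a multiple of $\sup|k|$. The inverse function theorem then solves Eq.~(\ref{ift}) for $b$ below a fixed $b_0$. The solution is real, and $\xi=u+\ord{b^2}$ is injective. The right side of Eq.~(\ref{ift}) vanishes at $v_c$, so $\alpha\ge0$ and $\zeta(v_c)=ia$. Integrating from $v_c$ identifies $a$ and $\zeta$ with those of Eq.~(\ref{langer}).

For $b\le b_0$ we choose
\be
\vartheta=\theta-\theta_U=\arg\frac{H}{v_c}-\arg\frac{\zeta(v_c)-\zeta(v)}{v_c-v}.
\ee
Both quotients are smooth and nonzero, and they are real up to relative terms of $\ord b$. The $y$ derivatives of $\vartheta$ are therefore $\ord b$. Hence $\mu$ is $\Lambda^{-1}b\,[(y-1)^2+b^2]^{-1/2}$ times a bounded function with bounded derivative. Its size and total variation are $\ord{v^3}$ uniformly as $b\to0$. After $\vartheta$ is subtracted, the equation for $P$ is that of $UR_y(\theta_U)$, which proves Eq.~(\ref{Qtr}).

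For $b_0\le b\le1/3$ we use
\be
\frac{\pi a^2}{2}=\Lambda b^2\int_{-1}^1\hat p(1+ibs)\sqrt{1-s^2}\,ds.
\ee
Here $\re\hat p$ has a positive lower bound, since $4\tan^{-1}(1/3)<\pi/2$. Thus $a^2\sim v^{-3}$, and Eq.~(\ref{drop}) lets us remove $\theta$ and $\theta_U$ separately. Both $P$ and $UR_y(\theta_U)$ equal a constant times $R_z(\phi)$ up to $\ord{v^3}$, so Eq.~(\ref{Qtr}) holds again. This completes the proof of the first bound in Eq.~(\ref{main}).

For the Fourier transform we need $M$ to be smooth. Differentiating Eq.~(\ref{M}) gives $M^{-1}dM/d\zeta=[R_z(\hat\phi)\bm n]$. Without the smoothing, and with $\mu=a/r^3$,
\be
\bm n=rR_x(\mu)(\uvec z+\mu\uvec y)-r\uvec z-\uvec x\,d\mu/d\zeta .
\ee
This vector and its derivatives are $\ord{r^{-3}}$ for $r\ge1$. The smoothing adds terms with Gaussian decay there, and makes everything bounded for $r\le1$. Also $d\hat\phi/d\zeta=\ord{1+r}$, and the higher derivatives of $\hat\phi$ are bounded. So $M$ has four bounded $\zeta$ derivatives, uniformly in $a$.

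We measure time in units of $T_{\rm rr}=\eta^{-1}v_0^{-8}$ for nontransitional binaries, and of $v_0^{3/2}T_{\rm rr}$ for transitional ones. The $\mathcal A_n$ then have four bounded derivatives. In these units $\ddot\Phi\sim\mathcal N$, where $\mathcal N=\eta^{-1}v_0^{-5}$ in the first case and $\mathcal N=\eta^{-1}v_0^{-2}$ in the second. Since $\eta=\ord v$ in the second case, $1/\mathcal N=\ord{v^3}$ in both.

The phases $\phi_i$ and the nontransitional $\phi$ vary on the scale $T_{\rm rr}$ and are $\ord{v^2}$ relative to $\Phi$. The transitional $\hat\phi$ has bounded derivatives of second and higher order, because $r=\ord{v^{-3/2}}$ and $d^j\zeta/dt^j=\ord{v^{3(j-1)/2}}$. Thus $\ddot\Psi_n/\mathcal N$ is bounded away from zero and has bounded derivatives. No harmonic has a caustic.

We cut off each Fourier integral smoothly at unit distance from $t_n$. The inner part has a $C^4$ amplitude and a phase that is $\mathcal N$ times a nondegenerate $C^7$ function. Such an integral equals the first two terms of its stationary phase series up to $\ord{\mathcal N^{-2}}$, uniformly in these norms~\cite{Hormander}. The first term, of order $\mathcal N^{-1/2}$, is Eq.~(\ref{spa}), and the second is $\ord{\mathcal N^{-3/2}}$. In the outer part $|\dot\Psi_n-2\pi f|\gtrsim\mathcal N|t-t_n|$, so two integrations by parts give $\ord{\mathcal N^{-2}}$. The same step covers frequencies with no stationary point in the band, and gives $f^{-2}$ decay far outside it.

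By Parseval's theorem and the bound on $R$, the total $L^2$ error is $\ord{v^3}\|\chi h^{22}\|$. The signal itself has norm at least a fixed multiple of $\|\chi h^{22}\|$. Indeed $|{}_{-2}Y_{22}|^2+|{}_{-2}Y_{2,-2}|^2$ is positive in every direction, edge-on included, and the two modes occupy frequencies of opposite sign. Since $1-F$ is half the squared distance between the normalized waveforms, the second bound in Eq.~(\ref{main}) follows.

To conclude, transitional precession, spin-orbit anti-alignment and edge-on viewing can be covered by one closed-form waveform, with the same order of accuracy as any other configuration. The result has limits. It is an asymptotic statement about Eqs.~(\ref{eom}) and~(\ref{h}), not about full general relativity. We have not evaluated $C$ or tested the waveform numerically. The constant also grows as $q_0\to1$, because the recursion divides by $\delta$, so nearly equal masses are better served by the elliptic solution~\cite{Klein,Morras}. Such binaries do not reach $J=0$ during the inspiral, since this requires $q+1/q\ge1/v$, or $q<0.52$ for $v\le6^{-1/2}$. The next steps are to include the varying spin couplings in $g$ and higher PN torques, and to use Eq.~(\ref{Ran}) in place of the MSA angles in inspiral-merger-ringdown models.

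\begin{thebibliography}{99}
\bibitem{ACST} T.~A. Apostolatos, C. Cutler, G.~J. Sussman, and K.~S. Thorne, Phys. Rev. D {\bf 49}, 6274 (1994).
\bibitem{Racine} \'E. Racine, Phys. Rev. D {\bf 78}, 044021 (2008).
\bibitem{Kesden} M. Kesden, D. Gerosa, R. O'Shaughnessy, E. Berti, and U. Sperhake, Phys. Rev. Lett. {\bf 114}, 081103 (2015).
\bibitem{CKCY} K. Chatziioannou, A. Klein, N. Cornish, and N. Yunes, Phys. Rev. Lett. {\bf 118}, 051101 (2017), arXiv:1606.03117.
\bibitem{CKYC} K. Chatziioannou, A. Klein, N. Yunes, and N. Cornish, Phys. Rev. D {\bf 95}, 104004 (2017), arXiv:1703.03967.
\bibitem{Pv3} S. Khan, K. Chatziioannou, M. Hannam, and F. Ohme, Phys. Rev. D {\bf 100}, 024059 (2019).
\bibitem{XPHM} G. Pratten {\it et al.}, Phys. Rev. D {\bf 103}, 104056 (2021).
\bibitem{Klein} A. Klein, arXiv:2106.10291.
\bibitem{LaHaye} M. LaHaye, H. Yang, B. Bonga, and Z. Lyu, arXiv:2212.04657.
\bibitem{Morras} G. Morras, G. Pratten, P. Schmidt, and A. Buonanno, arXiv:2604.11903.
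\bibitem{Loutrel} N. Loutrel, S. Mukherjee, A. Maselli, and P. Pani, arXiv:2402.08883.
\bibitem{CTB} T. Colin, S. Tanay, and L. Bernard, arXiv:2603.20031.
\bibitem{Colin} T. Colin, S. Tanay, M. Alva-Morales, and P. Anand, arXiv:2611.24492.
\bibitem{HJ} {\it Separability of the Motion of Spinning Compact Binaries to 2.5 Post-Newtonian Order}, arXiv:2612.29344.
\bibitem{Zhao} X. Zhao, M. Kesden, and D. Gerosa, Phys. Rev. D {\bf 96}, 024007 (2017), arXiv:1705.02369.
\bibitem{SUA} A. Klein, N. Cornish, and N. Yunes, Phys. Rev. D {\bf 90}, 124029 (2014).
\bibitem{XODE} H. Yu, J. Roulet, T. Venumadhav, B. Zackay, and M. Zaldarriaga, Phys. Rev. D {\bf 108}, 064059 (2023).
\bibitem{Colleoni} M. Colleoni, F.~A. Ramis Vidal, C. Garc\'ia-Quir\'os, S. Ak\c{c}ay, and S. Bera, arXiv:2412.16721.
\bibitem{Hori} G. Hori, Publ. Astron. Soc. Jpn. {\bf 18}, 287 (1966); J.~A. Sanders, F. Verhulst, and J. Murdock, {\it Averaging Methods in Nonlinear Dynamical Systems} (Springer, 2007).
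\bibitem{Olver} F.~W.~J. Olver, Phil. Trans. R. Soc. A {\bf 278}, 137 (1975).
\bibitem{Zener} C. Zener, Proc. R. Soc. A {\bf 137}, 696 (1932).
\bibitem{Lundgren} A. Lundgren and R. O'Shaughnessy, Phys. Rev. D {\bf 89}, 044021 (2014).
\bibitem{KCY} A. Klein, N. Cornish, and N. Yunes, Phys. Rev. D {\bf 88}, 124015 (2013).
\bibitem{Boyle} M. Boyle, R. Owen, and H.~P. Pfeiffer, Phys. Rev. D {\bf 84}, 124011 (2011).
\bibitem{Blanchet} L. Blanchet, Living Rev. Relativ. {\bf 17}, 2 (2014).
\bibitem{Berry} M.~V. Berry, Proc. R. Soc. A {\bf 429}, 61 (1990).
\bibitem{Hormander} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, 1990), Theorem 7.7.5 with $k=2$.
\end{thebibliography}

\end{document}
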